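\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Fixed points of holomorphic transformations\\ of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\bigskip

\noindent{\bf Abstract.} Let $D$ be a bounded convex domain in a reflexive
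Banach space. It is proved that a group of isometries of the Kobayashi
distance of $D$, or an arbitrary commuting family of holomorphic self-maps of
$D$, has a common fixed point as soon as it has an invariant set separated
from the boundary. In a general Banach space the same holds if the invariant
set is also convex and weakly compact. Neither normal structure nor weak
continuity of the maps is required. Among spaces with a basis, the statement
on holomorphic self-maps characterizes reflexivity.

\section{Introduction}

The aim of this paper is to show that the fixed point theorems known for
operator balls hold for all bounded convex domains in reflexive Banach spaces.
Let $\B$ be the open unit ball of the space $L(E,H)$ of operators between
Hilbert spaces, where $\dim E<\infty$. Ostrovskii, Shulman and Turowska
\cite[Theorems 3.10 and 4.3]{OST2} proved that a group of isometries of the
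Carath\'eodory distance of $\B$, or a finite commuting family of nonexpansive
maps, has a fixed point if it has a non-empty invariant set separated from the
boundary. We replace $\B$ by an arbitrary bounded convex domain $D$ in a
reflexive space $X$ and reach the same conclusion for 1) groups of isometries,
in particular groups of biholomorphic maps (Corollary \ref{C:group}),
2) commuting families of holomorphic maps, of any cardinality, and
3) commuting families of nonexpansive maps, if $X$ is superreflexive
(Corollary \ref{C:comm}). In 1) and 2) no assumption on $X$ is needed when the
invariant set is convex and weakly compact (Theorems \ref{T:group} and
\ref{T:comm}). In this form the results are holomorphic counterparts of the
theorems of Ryll-Nardzewski and Markov--Kakutani.

The metric in question is the Kobayashi distance $\rho$, which on convex
domains equals the Carath\'eodory distance \cite{DTV}. What we use about it is
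that its infinitesimal unit balls form a convex subset of $D\times X$. This
condition makes sense over the reals, so real operator balls are covered as
well. In Section \ref{S:appl} we give an application to invariant subspaces
and show that reflexivity cannot be dropped.

For groups, the main tool is a compact convex set of vector fields. We prove
that $\rho$-isometries are differentiable and pull back the field
$x\mapsto a-x$ by all elements of the group. On the closed convex hull of
these fields the group acts affinely and continuously, although its action on
$D$ need be neither affine nor weakly continuous. Each field in the hull has
exactly one zero, and all extreme points of a minimal invariant convex subset
turn out to have the same zero.

A non-invertible map does not act on vector fields, so commuting families need
a different argument. We attach a kind of variance to each ultrafilter of
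approximate fixed points. A step of length $t$ multiplies the variance by
$1-ct$ and adds an error of size $o(t)$. Hence the variance can be made
arbitrarily small, which forces a minimal invariant set to be a point.

The earlier infinite-dimensional results of this type that we know depend on
compactness or weak continuity of the maps, or on special geometry of the
domain. See \cite{GR} for the Hilbert ball, \cite{KRS} for a survey,
\cite{Bud1,Bud2} for domains with a uniform convexity property, and
\cite{OST1,OST2} for operator balls. In spaces with compact normal structure,
infinite commuting families were treated by Khamsi \cite{Kha}. The ball $\B$
also carries an invariant CAT(0) metric \cite{Duc}, which gives another
approach to its automorphism groups.

For maps that are nonexpansive \emph{in norm}, the fixed point property of
reflexive spaces was recently established in \cite{OAI}. See \cite{Bar} for
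developments in nonreflexive spaces and \cite{Bor} for elementary amenable
groups. Wi\'snicki \cite{Wis} proved a Ryll-Nardzewski theorem for weakly
continuous norm-nonexpansive maps. Holomorphic maps are in general not
nonexpansive in norm. Moreover, the weighted estimates of \cite{OAI} use the
fact that a homothety with ratio $1-t$ is $(1-t)$-Lipschitz, which fails for
$\rho$.

Several ingredients of the proofs are classical. Lemma \ref{L:mid} is a
quantitative form of the reflection proof of the Mazur--Ulam theorem
\cite{Vai}. Finding a center as the zero of an averaged vector field goes back
to \cite{GK}, and the extreme point argument in Theorem \ref{T:group} is
modelled on \cite{NA}. Minimal invariant sets are used as in \cite{Kir}, and
the passage from one map to a commuting family follows Bruck \cite{Br1,Br2}.
Compositions of averages of resolvents also appear in \cite{OAI,Bar}, and the
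variance estimate is related to concentration on Hamming graphs \cite{KR}.

\section{Metric geometry: admissible metrics and invariant convex sets}

Throughout, $D$ is a non-empty bounded open convex set in a real or complex
Banach space $X$, and $d$ is its diameter in the norm. Put
$\delta(x)=\operatorname{dist}(x,X\setminus D)$. The sets
$D_r=\{x:\delta(x)\ge r\}$, $r>0$, are closed and convex. A set is
\emph{separated from the boundary} if it lies in some $D_r$. Invariant sets
are always assumed non-empty.

Consider a function $\kappa:D\times X\to[0,\infty)$ such that
\begin{itemize}
\item[(F1)] each $\kappa(x,\cdot)$ is an equivalent norm on $X$;
\item[(F2)] the set $\{(x,v):\kappa(x,v)\le1\}$ is convex.
\end{itemize}
Then
\begin{equation}\label{E:comp}
\kappa(x,v)\le\Bigl(1+\frac{\|x-y\|}{\delta(x)}\Bigr)\kappa(y,v)
\qquad(x,y\in D).
\end{equation}
Indeed, let $\kappa(y,v)=1$, $\lambda>0$ and $\lambda\|x-y\|<\delta(x)$. The
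pair $(x,\frac{\lambda}{1+\lambda}v)$ is a convex combination of $(y,v)$ and
$(x+\lambda(x-y),0)$, so $\kappa(x,v)\le1+1/\lambda$.

In particular $\kappa$ is continuous. Let $\rho(x,y)$ be the infimum of the
lengths $\int\kappa(\gamma,\gamma')$ of piecewise $C^1$ paths joining $x$ and
$y$ in $D$. By \eqref{E:comp}, all the norms $\kappa(x,\cdot)$ can be compared
with one of them. So, after multiplying the norm of $X$ by a constant, we may
and do assume that $\|v\|\le\kappa(x,v)$ on $D$, while
$\kappa(x,v)\le L_r\|v\|$ on $D_r$ for some $L_r\ge1$. Hence
\begin{equation}\label{E:bilip}
\|x-y\|\le\rho(x,y)\quad(x,y\in D),\qquad
\rho(x,y)\le L_r\|x-y\|\quad(x,y\in D_r).
\end{equation}

\begin{definition}
A metric $\rho$ obtained in this way is \emph{admissible} if every
$\rho$-bounded set is separated from the boundary.
\end{definition}

\begin{proposition}\label{P:kob}
If $X$ is complex, the Kobayashi distance of $D$ is admissible.
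\end{proposition}

\begin{proof}
The pairs $(\varphi(0),\varphi'(0))$, where $\varphi$ is a holomorphic map of
the unit disc into $D$, form a convex set. Its fibre over $x$ is balanced,
contains the open ball of radius $\delta(x)$, and lies in the closed ball of
radius $d$. The Minkowski functional $\kappa(x,\cdot)$ of this fibre is the
infinitesimal Kobayashi metric, and (F1), (F2) follow. The Kobayashi distance
is the integrated form of $\kappa$ \cite[Chapter V]{FV}.

For $\ell\in X^*$ of norm one, the function
$\psi_\ell=\sup_D\operatorname{Re}\ell-\ell$ has positive real part on $D$.
The Schwarz lemma gives
$|\ell(v)|\le2\kappa(x,v)\operatorname{Re}\psi_\ell(x)$, so
$\log\operatorname{Re}\psi_\ell$ is $2$-Lipschitz for $\rho$. Since
$\delta=\inf_\ell\operatorname{Re}\psi_\ell$ on $D$, we obtain
$\delta(y)\ge e^{-2\rho(x,y)}\delta(x)$.
\end{proof}

From now on $\rho$ is an admissible metric. The words \emph{Lipschitz} and
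\emph{nonexpansive} refer to $\rho$, and an \emph{isometry} is a bijection of
$D$ preserving $\rho$. Holomorphic self-maps are nonexpansive for the
Kobayashi distance. We write $h_{a,t}(x)=(1-t)x+ta$ for $0\le t\le1$.

\begin{lemma}\label{L:metric}
{\rm(i)} $\rho(h_{a,t}(x),h_{b,t}(y))\le\max\{\rho(x,y),\rho(a,b)\}$ for
$x,y,a,b\in D$.

{\rm(ii)} If $a\in D_r$, then $h_{a,t}$ is $(1-ct)$-Lipschitz on $D$, where
$c=(1+d/r)^{-1}$.

{\rm(iii)} For each $r>0$ there is $A>0$ such that, if $x\in D_r$ and
$\|y-x\|,\|z-x\|\le s\le r/2$, then
\[
(1+As)^{-1}\kappa(x,y-z)\le\rho(y,z)\le(1+As)\kappa(x,y-z).
\]
\end{lemma}

\begin{proof}
(i) Let $m$ exceed the maximum. Join $x$ to $y$ and $a$ to $b$ by paths of
length less than $m$, parametrized on $[0,1]$ with $\kappa$-speed at most $m$.
By (F2), their convex combination has speed at most $m$.

(ii) If $\kappa(x,v)\le1$, then $\kappa(a,cv)\le1$ by \eqref{E:comp}. Hence
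$\kappa(h_{a,t}(x),(1-t+ct)v)\le1$. So $h_{a,t}$ multiplies lengths by at most
$(1-t)/(1-t+ct)\le1-ct$.

(iii) On the segment $[y,z]$ we have
$\kappa(w,\cdot)\le(1+2s/r)\kappa(x,\cdot)$, which gives the upper bound. Put
$L=L_{r/2}$. Since $\rho(y,z)\le2Ls$, for the lower bound it suffices to
consider paths $\gamma$ of length at most $3Ls$. They stay within norm
distance $(3L+1)s$ of $x$. With $A=(3L+1)/r$, \eqref{E:comp} gives
$\kappa(x,y-z)\le\int\kappa(x,\gamma')\le(1+As)\int\kappa(\gamma,\gamma')$.
\end{proof}

\begin{definition}
A \emph{$w$-set} is a non-empty weakly compact convex subset of $D$ which is
separated from the boundary.
\end{definition}

When a $w$-set $K\subset D_r$ is fixed, we put $L=L_r$ and $c=(1+d/r)^{-1}$.
The space $(K,\rho)$ is complete by \eqref{E:bilip}. Unless stated otherwise,
the space $X^K$ of all maps $K\to X$ carries the locally convex topology of
pointwise weak convergence.

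\begin{lemma}\label{L:maps}
For each $\theta\ge0$, the $\theta$-Lipschitz self-maps of a $w$-set $K$ form
a compact convex subset of $X^K$.
\end{lemma}

\begin{proof}
Convexity follows from Lemma \ref{L:metric}(i). By the same lemma, the
norm-closed sets $\{(x,y)\in K\times K:\rho(x,y)\le m\}$ are convex, so $\rho$
is weakly lower semicontinuous on $K\times K$. Thus our set is closed in the
compact space $K^K$.
\end{proof}

The next lemma uses the construction of \cite[Lemma 4.1]{OST2}.

\begin{lemma}\label{L:inv}
Let $X$ be reflexive, and let $\E$ be a group of isometries or a commuting
family of nonexpansive self-maps of $D$. If $\E$ has an invariant set
separated from the boundary, then it has an invariant $w$-set.
\end{lemma}

\begin{proof}
The semigroup $G$ generated by $\E$ and $\id$ has an orbit $G(x)$ of finite
$\rho$-diameter $m$. Set
\[
\varphi(y)=\sup_{g\in G}\rho(y,gx)\qquad\text{or}\qquad
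\varphi(y)=\inf_{f\in G}\ \sup_{g\in fG}\rho(y,gx)
\]
in the first and second case respectively. In the second case the sets $fG$
are directed downwards. In both cases $\varphi$ is continuous, has convex
sublevel sets by Lemma \ref{L:metric}(i), and satisfies
$\varphi(gy)\le\varphi(y)$ for $g\in G$. The set $\{\varphi\le m\}$ contains
$x$ and is $\rho$-bounded. So it is a closed convex invariant subset of some
$D_r$, and it is weakly compact by reflexivity.
\end{proof}

\section{Fixed points for groups of isometries of a convex domain}

In this section $X$ is an arbitrary Banach space, and $G$ is a group of
isometries of $D$ with an invariant $w$-set $K$. Derivatives are taken over
the reals.

\subsection{Differentiability of isometries}

For biholomorphic maps, the results of this subsection also follow from the
Cauchy estimates. The set $K'=\{x\in D:\rho(x,K)<1\}$ is invariant and
separated from the boundary, and it contains all points within some fixed norm
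distance of $K$.

\begin{lemma}\label{L:mid}
There are $s_1,A_1>0$ such that
\[
\Bigl\|g\Bigl(\frac{p+q}2\Bigr)-\frac{gp+gq}2\Bigr\|\le A_1\|p-q\|^2
\]
whenever $g\in G$, $p,q\in K'$ and $\|p-q\|\le s_1$.
\end{lemma}

\begin{proof}
Write $|v|=\kappa(p,v)$, $s=|p-q|$, $m=(p+q)/2$ and $B=\{y:|y-m|\le2s\}$. We
assume that $s>0$ is small. All constants below depend only on $K'$.

Let $\sigma(y)=p+q-y$ and $\sigma_1(y)=gp+gq-y$. By \eqref{E:bilip}, the sets
$g(B)$ and $\sigma_1g(B)$ lie within $O(s)$ of $gp$. So
$\tau=g^{-1}\sigma_1g$ is defined on $B$, and $\tau(B)$ lies within $O(s)$ of
$p$. The map $\sigma_1$ preserves distances in the norm $\kappa(gp,\cdot)$.
Using Lemma \ref{L:metric}(iii) twice at $p$ and twice at $gp$, we get
\[
|\tau y-\tau z|\le(1+\eta)|y-z|\qquad(y,z\in B),
\]
where $\eta=A's\le1$ for a constant $A'>0$. Both $\sigma$ and $\tau$
interchange $p$ and $q$, and $\tau\tau y=y$ whenever $y,\tau y\in B$.

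Choose a power of two $N$ with $1/(2\eta)<N\le1/\eta$, so that
$(1+\eta)^N<3$. Put $m_0=m$ and $m_{j+1}=\sigma\tau m_j$ for $0\le j<N$. Since
$\sigma\tau$ fixes $p$, induction gives $|m_j-p|\le(1+\eta)^js/2\le3s/2$, so
these points are well defined and lie in $B$. Put $m_{-j}=\sigma m_j\in B$.
Then $\tau$ interchanges $m_j$ and $m_{-j-1}$ for $0\le j<N$, and therefore
$\tau\sigma m_j=m_{j-1}$ for $-N<j\le N$. Applying $(\tau\sigma)^j$ to
$m_{2j}$ and $m_0$, we obtain
\[
2|m_j-m|=|m_j-m_{-j}|\le(1+\eta)^j|m_{2j}-m|\qquad(1\le j\le N/2).
\]
These inequalities for $j=1,2,4,\dots,N/2$ yield
$N|m_1-m|\le3|m_N-m|\le6s$. Thus $|\tau m-m|=|m_1-m|\le12\eta s$, and
\[
\|gp+gq-2gm\|\le\rho(\sigma_1gm,gm)=\rho(\tau m,m)=O(s^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:diff}
Each $g\in G$ is Fr\'echet differentiable at each $x\in K$. The operators
$g'(x)$ are invertible and uniformly bounded. There is $s_2>0$, independent of
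$g$ and $x$, such that
\[
\|g(x+v)-gx-g'(x)v\|\le4A_1\|v\|^2\qquad(\|v\|\le s_2).
\]
\end{lemma}

\begin{proof}
Choose $s_2\le s_1$ so that $x+v\in K'$ for $x\in K$ and $\|v\|\le s_2$. Let
$\Delta_k(v)=2^k(g(x+2^{-k}v)-gx)$. If $2^{-k}\|v\|\le s_2$, Lemma \ref{L:mid}
gives $\|\Delta_{k+1}(v)-\Delta_k(v)\|\le2^{1-k}A_1\|v\|^2$. So
$\Delta(v)=\lim_k\Delta_k(v)$ exists for all $v$, and the required estimate
holds with $\Delta$ in place of $g'(x)$.

Lemma \ref{L:mid}, applied to $x+2^{-k}v$ and $x+2^{-k}w$, shows that $\Delta$
preserves midpoints. Also $\Delta(0)=0$, and $\|\Delta(v)\|\le L_{r'}\|v\|$ if
$K'\subset D_{r'}$. Hence $\Delta$ is a bounded real linear operator. By the
chain rule its inverse is $(g^{-1})'(gx)$.
\end{proof}

\subsection{Contracting vector fields}

Fix $a\in K$ and put
\[
V_g(x)=g'(x)^{-1}(a-gx)\qquad(g\in G,\ x\in K).
\]
The map $f_t=g^{-1}h_{a,t}\,g$ is a $(1-ct)$-Lipschitz self-map of $K$. Lemma
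\ref{L:diff}, applied to $g^{-1}$ at $gx$, gives a constant $M$ such that
every $V=V_g$ satisfies
\begin{equation}\label{E:field}
\|f_t(x)-x-tV(x)\|\le Mt^2\qquad(x\in K,\ 0<t\le1).
\end{equation}
(For $t>s_2/d$ it is enough that the left side is uniformly bounded.)

Let $\V$ be the set of all $V\in X^K$ for which there are $(1-ct)$-Lipschitz
maps $f_t:K\to K$, $0<t\le1$, satisfying \eqref{E:field} with this $M$. We
call such maps \emph{associated} with $V$.

\begin{lemma}\label{L:fields}
{\rm(i)} Each $V\in\V$ is norm continuous and has a unique zero $z(V)\in K$.
Moreover, $\rho(x,z(V))\le(L/c)\|V(x)\|$ for all $x\in K$.

{\rm(ii)} The set $\V$ is convex and compact. If $V_i\to V$ along an
ultrafilter and $f_{i,t}$ are associated with $V_i$, then the limits
$f_t=\lim_if_{i,t}$ are associated with $V$.
\end{lemma}

\begin{proof}
(i) The field $V$ is the uniform limit of the continuous maps $(f_t-\id)/t$.
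The triangle inequality gives $ct\rho(x,y)\le\rho(x,f_tx)+\rho(y,f_ty)$.
Dividing by $t$ and letting $t\to0$, we get
\begin{equation}\label{E:zero}
c\rho(x,y)\le L(\|V(x)\|+\|V(y)\|).
\end{equation}
The fixed point $z_t$ of $f_t$ satisfies $\|V(z_t)\|\le Mt$. By
\eqref{E:zero}, the points $z_t$ converge as $t\to0$, and their limit is a
zero of $V$. Uniqueness and the estimate also follow from \eqref{E:zero}.

(ii) Convexity follows from Lemma \ref{L:maps}. Take a family $V_i\in\V$ and
an ultrafilter on its index set. By Lemma \ref{L:maps}, the limits $f_t$ exist
and are $(1-ct)$-Lipschitz self-maps of $K$. Put $W_t=(f_t-\id)/t$. Weak lower
semicontinuity of the norm gives $\|W_t(x)-W_s(x)\|\le M(t+s)$. So $W_t$
converges uniformly, as $t\to0$, to a field $V$ satisfying \eqref{E:field}.
For a real functional $\ell$ of norm one, both $\ell(V(x))$ and
$\lim_i\ell(V_i(x))$ lie within $Mt$ of $\ell(W_t(x))$, for every $t$. Hence
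$V_i\to V$.
\end{proof}

We do not claim that $z$ is continuous on $\V$. The following substitute is
sufficient. For separable $K$ it is a consequence of Baire's theorem.

\begin{lemma}\label{L:frag}
Let $Y\subset\V$ be non-empty and closed, and let $\varepsilon>0$. There are
$x\in K$ and a non-empty relatively open set $O\subset Y$ such that
$\|V(x)\|\le\varepsilon$ for all $V\in O$.
\end{lemma}

\begin{proof}
Otherwise each of the open sets $Y_x=\{V\in Y:\|V(x)\|>\varepsilon\}$ is dense
in $Y$. Fix $t\in(0,1]$ with $Mt<\varepsilon$, and put $O_0=Y$, $P_1=\{a\}$.
Given a non-empty open set $O_{n-1}\subset Y$ and a finite set $P_n\subset K$,
choose a non-empty open set $O_n\subset Y$ with
\[
\overline{O_n}\subset O_{n-1}\cap\bigcap_{x\in P_n}Y_x.
\]
Choose $V_n\in O_n$ and an associated map $f_{n,t}$. Let $P_{n+1}$ consist of
$P_n$, the midpoints of all pairs in $P_n$, and the images of $P_n$ under
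$f_{1,t},\dots,f_{n,t}$.

The norm closure $K_0$ of $\bigcup_nP_n$ is convex, hence weakly closed, and
it is invariant under every $f_{n,t}$. Let $V$ and $f_t$ be the limits of
$V_n$ and $f_{n,t}$ along a free ultrafilter. Since $V\in\overline{O_n}$ for
all $n$ and $V$ is continuous, $\|V(x)\|\ge\varepsilon$ on $K_0$. But $f_t$ is
a strict contraction of $K_0$, and at its fixed point \eqref{E:field} gives
$\|V(x)\|\le Mt<\varepsilon$.
\end{proof}

\subsection{The common zero}

\begin{theorem}\label{T:group}
Let $\rho$ be an admissible metric on a bounded convex domain $D$ in a Banach
space. A group $G$ of isometries of $(D,\rho)$ has a common fixed point in
every invariant $w$-set $K$.
\end{theorem}

\begin{proof}
For $g\in G$ define a continuous real linear operator $g^*$ on $X^K$ by
\[
(g^*V)(x)=g'(x)^{-1}V(gx).
\]
The chain rule gives $g^*f^*=(fg)^*$ and $g^*V_f=V_{fg}$. So the closed convex
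hull of $\{V_g:g\in G\}$ is invariant under all $g^*$. By Lemma
\ref{L:fields}, it is a compact subset of $\V$, and on it
$z(g^*V)=g^{-1}z(V)$. By Zorn's lemma it contains a minimal invariant compact
convex set $Q$. Let $Y$ be the closure of the set of extreme points of $Q$.
This set is non-empty and invariant, so it suffices to show that $z$ is
constant on $Y$.

Let $V,V'\in Y$ and $\varepsilon>0$. Take $x$ and $O$ from Lemma \ref{L:frag}.
The set $O$ contains an extreme point $W$ of $Q$. By minimality, $Q$ is the
closed convex hull of the orbit of $(V+V')/2$. By Milman's converse to the
Krein--Milman theorem, there is a net $(g_i)$ with $(g_i^*V+g_i^*V')/2\to W$.
Pass to a subnet along which $g_i^*V$ and $g_i^*V'$ converge. Both limits
equal $W$, because $W$ is extreme. So $g^*V,g^*V'\in O$ for some $g\in G$, and
Lemma \ref{L:fields}(i) gives
\[
\rho(z(V),z(V'))=\rho(z(g^*V),z(g^*V'))\le2L\varepsilon/c.
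\]
As $\varepsilon$ is arbitrary, $z(V)=z(V')$.
\end{proof}

Together with Lemma \ref{L:inv} and Proposition \ref{P:kob}, this gives

\begin{corollary}\label{C:group}
Let $D$ be a bounded convex domain in a reflexive space. A group of isometries
of an admissible metric on $D$ has a common fixed point if and only if one of
its orbits is separated from the boundary. In the complex case this applies to
every group of biholomorphic automorphisms of $D$.
\end{corollary}

\section{Fixed points for commuting maps of a convex domain}

Consider the following condition on a norm, with constants $p\ge1$ and $b>0$:
\begin{equation}\label{E:smooth}
\lim_i\|z+x_i\|^p\le\|z\|^p+b\lim_i\|x_i\|^p
\end{equation}
whenever $z\in X$ and a bounded family $(x_i)$ tends weakly to $0$ along an
ultrafilter. Every norm satisfies it with $p=b=1$. By Pisier's theorem
\cite{Pis}, a superreflexive space has an equivalent norm such that
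$\|z+x\|^p+\|z-x\|^p\le2\|z\|^p+b\|x\|^p$ for some $p>1$ and $b>0$. Since
$\lim_i\|z-x_i\|\ge\|z\|$, this norm satisfies \eqref{E:smooth}. The condition
survives multiplication of the norm by a constant.

We treat two cases together:
\begin{itemize}
\item[(H)] $X$ is any complex Banach space, $\rho$ is the Kobayashi distance,
and $p=b=1$;
\item[(N)] $\rho$ is any admissible metric, and \eqref{E:smooth} holds with
some $p>1$.
\end{itemize}

Fix a $w$-set $K$. We define a class $\cS$ of self-maps of $K$ and a class
$\A$ of test maps $K\to X$. Call a map $\Phi$ with values in $X$ \emph{short}
if $\|\Phi x-\Phi y\|\le\rho(x,y)$ on its domain.

In case (N), $\cS$ consists of all nonexpansive self-maps of $K$, and $\A$ of
all short maps $K\to X$ with relatively weakly compact range.

In case (H), we take closures for pointwise \emph{norm} convergence on $K$.
The class $\cS$ is the closure of the set of restrictions of holomorphic
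self-maps of $D$ that leave $K$ invariant. The class $\A$ consists of the maps
with relatively weakly compact range in the closure of the set of restrictions
of short holomorphic maps $D\to X$.

\begin{lemma}\label{L:classes}
{\rm(i)} $\cS$ is a convex semigroup of nonexpansive maps. It contains $\id$
and is compact in $X^K$.

{\rm(ii)} $\id\in\A$. If $\Phi\in\A$, $S\in\cS$ and $a\in K$, then $\Phi S$
and $(1-ct)^{-1}\Phi Sh_{a,t}$ belong to $\A$.

{\rm(iii)} In case {\rm(H)} there is $M_1$ such that, for all $\Phi\in\A$ and
all convex combinations of points $v_j\in K$,
\[
\Bigl\|\Phi\Bigl(\sum\theta_jv_j\Bigr)-\sum\theta_j\Phi(v_j)\Bigr\|
\le M_1\max_{j,k}\|v_j-v_k\|^2.
\]
\end{lemma}

\begin{proof}
In case (N), use Lemmas \ref{L:maps} and \ref{L:metric}(ii). In case (H), the
algebraic assertions hold for the holomorphic maps themselves, by Lemma
\ref{L:metric}(ii). They pass to the closures, because composition of
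uniformly Lipschitz maps is jointly continuous for pointwise norm convergence.
The condition on the range is clearly preserved. The convex set $\cS$ is
closed for pointwise norm convergence, so by the Hahn--Banach theorem it is
closed for pointwise weak convergence. Hence it is compact.

Let $\Phi$ be short and holomorphic on $D$, and let $v\in K\subset D_r$. Then
$\|\Phi y-\Phi v\|\le L_{r/2}\,r/2$ for $\|y-v\|\le r/2$. The Cauchy estimates
give $\|\Phi''(v)(w,w)\|\le(4L_{r/2}/r)\|w\|^2$. Now (iii) follows from
Taylor's formula at $\sum\theta_jv_j$, since the linear terms cancel. The
inequality passes to pointwise limits.
\end{proof}

\begin{definition}
A net $(R_\alpha)$ in $\cS$ is \emph{absorbing} if
\[
\lim_\beta\ \sup_{x\in K}\rho(R_\alpha R_\beta x,R_\beta x)=0
\qquad\text{for every }\alpha.
\]
Let $C\subset K$ be a closed convex set invariant under such a net. An
ultrafilter $q$ on $C$ is \emph{steady} if
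$\lim_{u\to q}\rho(R_\alpha u,u)=0$ for every $\alpha$.
\end{definition}

Steady ultrafilters exist: take one that contains all tails of the net
$(R_\beta a)$, where $a\in C$. If $\Phi$ has relatively weakly compact range,
$\Phi[q]$ denotes its weak limit along $q$. The next lemma is the only
remaining place where the two cases differ.

\begin{lemma}\label{L:step}
Let $(R_\alpha)$ and $C$ be as above, and let $a\in C$. There is a function
$e(t)$, with $e(t)^p=o(t)$ as $t\to0$, that has the following property. For
each steady $q$ and each $t\in(0,1]$ there is a net of maps
$F_i=S_ih_{a,t}$, with $S_i\in\cS$ and $F_i(C)\subset C$, such that
\begin{itemize}
\item[{\rm(a)}] $\lim_i\sup_{u\in C}\rho(R_\alpha F_iu,F_iu)=0$ for every
$\alpha$;
\item[{\rm(b)}] for every $\Phi\in\A$ there is $y(\Phi)\in X$ such that
$\|(\Phi F_i)[q]-y(\Phi)\|\le e(t)$ for all sufficiently large $i$.
\end{itemize}
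\end{lemma}

\begin{proof}
Write $h=h_{a,t}$. Since $\rho(R_\beta hu,u)\le\rho(hu,u)+\rho(R_\beta u,u)$,
we have
\begin{equation}\label{E:move}
\lim_{u\to q}\rho(R_\beta hu,u)\le Ldt\qquad\text{for every }\beta.
\end{equation}
In case (N) it is therefore enough to take $F_\beta=R_\beta h$,
$y(\Phi)=\Phi[q]$ and $e(t)=Ldt$.

In case (H), put $y_\beta(\Phi)=(\Phi R_\beta h)[q]$. The net $(y_\beta)$ lies
in the product, over $\Phi\in\A$, of the weak closures of the sets $\Phi(K)$.
This product is compact for the weak topologies. Let $y$ be a cluster point of
the net.

The indices $i$ will be the pairs $(\alpha,\F)$, with $\F\subset\A$ finite, in
the product order. Given such a pair, choose $\beta_0$ so that
$\rho(R_\alpha R_\beta x,R_\beta x)\le t^2$ for all $x\in K$ and
$\beta\ge\beta_0$. Mazur's theorem in the Banach space $X^{\F}$ provides
finitely many $\beta_j\ge\beta_0$ and convex coefficients $\theta_j$ with
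\begin{equation}\label{E:mazur}
\Bigl\|\sum\theta_jy_{\beta_j}(\Phi)-y(\Phi)\Bigr\|\le t^2\qquad(\Phi\in\F).
\end{equation}
Set $S_i=R_\alpha\circ\sum\theta_jR_{\beta_j}$. Then $F_i(C)\subset C$, and
(a) holds because $F_i(C)\subset R_\alpha(K)$ and the net is absorbing.

Write $v_j=R_{\beta_j}hu$. Lemma \ref{L:classes}(iii), applied to
$\Phi R_\alpha$, and the choice of $\beta_0$ give
\[
\Bigl\|\Phi F_iu-\sum\theta_j\Phi v_j\Bigr\|
\le M_1\max_{j,k}\|v_j-v_k\|^2+t^2.
\]
Take weak limits along $q$ and use \eqref{E:move} and \eqref{E:mazur}. For
$\Phi\in\F$ we obtain the inequality in (b) with $e(t)=(4M_1L^2d^2+2)t^2$.
\end{proof}

\begin{proposition}\label{P:absorb}
An absorbing net has a common fixed point in every closed convex invariant
subset of $K$.
\end{proposition}

\begin{proof}
By weak compactness, it suffices to prove that a minimal closed convex
invariant set $C$ is a singleton. Define the \emph{variance} of a steady
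ultrafilter $q$ on $C$ by
\[
\omega(q)=\sup_{\Phi\in\A,\ z\in X}
\Bigl(\lim_{u\to q}\|z+\Phi u-\Phi[q]\|^p-\|z\|^p\Bigr).
\]
By \eqref{E:smooth}, $0\le\omega(q)\le b(Ld)^p$. Let $\omega_0$ be the infimum
of all these variances. We claim that $\omega_0=0$.

Given $q$ and $t$, take the net $(F_i)$ of Lemma \ref{L:step} and an
ultrafilter $\U$ containing all tails of its index set. Let $q'$ consist of
the sets $P\subset C$ such that $\{i:C\cap F_i^{-1}(P)\in q\}\in\U$. This is
an ultrafilter, and
\[
\lim_{u\to q'}\varphi(u)=\lim_{i\to\U}\lim_{u\to q}\varphi(F_iu)
\]
for every map $\varphi$ from $C$ to a compact Hausdorff space. By (a), $q'$ is
steady.

Fix $\Phi\in\A$ and $z\in X$, and put $y_i=(\Phi F_i)[q]$. Then
$y_i\to\Phi[q']$ weakly along $\U$. So (b) gives
$\|\Phi[q']-y(\Phi)\|\le e(t)$, and hence $\|y_i-\Phi[q']\|\le2e(t)$ for large
$i$. Since $(1-ct)^{-1}\Phi F_i\in\A$, the definition of $\omega(q)$ gives,
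after rescaling,
\[
\lim_{u\to q}\|z'+\Phi F_iu-y_i\|^p\le\|z'\|^p+(1-ct)^p\omega(q)
\qquad(z'\in X).
\]
Use this with $z'=z+y_i-\Phi[q']$, and then apply \eqref{E:smooth} along $\U$:
\begin{align*}
\lim_{u\to q'}\|z+\Phi u-\Phi[q']\|^p
&\le\lim_{i\to\U}\|z+y_i-\Phi[q']\|^p+(1-ct)\omega(q)\\
&\le\|z\|^p+b(2e(t))^p+(1-ct)\omega(q).
\end{align*}
Thus $\omega(q')\le(1-ct)\omega(q)+b(2e(t))^p$. Taking the infimum over $q$,
we get $ct\,\omega_0\le b(2e(t))^p=o(t)$, which proves the claim.

Now let $q$ be steady, and put $w=\id[q]\in C$ and
$\psi(x)=\lim_{u\to q}\rho(x,u)$. The choice $\Phi=\id$, $z=0$ shows that
$\psi(w)\le L\omega(q)^{1/p}$. The set $\{x\in C:\psi(x)\le\psi(w)\}$ is
non-empty, closed and convex. It is invariant, because
$\rho(R_\alpha x,u)\le\rho(x,u)+\rho(R_\alpha u,u)$. So it equals $C$, and the
$\rho$-diameter of $C$ is at most $2L\omega(q)^{1/p}$. By the claim, this
diameter is zero.
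\end{proof}

Call a family $\E\subset\cS$ \emph{good} if it has a common fixed point in
every closed convex $\E$-invariant subset of $K$.

\begin{lemma}\label{L:one}
For each $T\in\cS$, the family $\{T\}$ is good.
\end{lemma}

\begin{proof}
For $0<s<1$ and $x\in K$, the map $h_{x,s}T$ is a $(1-cs)$-Lipschitz self-map
of $K$. Let $R_sx$ be its fixed point. Then $R_s$ is the pointwise norm limit
of the maps $S_0=\id$, $S_{n+1}=(1-s)TS_n+s\,\id$. So $R_s\in\cS$, and $R_s$
preserves every closed convex $T$-invariant subset of $K$. The defining
equation and the contraction estimate give
\[
\|TR_sx-R_sx\|\le sd,\qquad
\rho(R_sx,x)\le\frac{\rho(h_{x,s}Tx,x)}{cs}\le\frac{L}{cs}\|Tx-x\|.
\]
Hence $(R_s)$, directed by $s\downarrow0$, is absorbing. It remains to apply
Proposition \ref{P:absorb} and to note that $R_sx=x$ implies $Tx=x$.
\end{proof}

The next proof is Bruck's argument \cite{Br1}, carried out inside $\cS$.

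\begin{lemma}\label{L:retract}
If $\E$ is good, there is a retraction $R\in\cS$ of $K$ onto the set of common
fixed points of $\E$ which preserves every closed convex $\E$-invariant subset
of $K$.
\end{lemma}

\begin{proof}
The maps in $\cS$ that preserve all such subsets form a compact convex
semigroup $\cS_0\supset\E$. Each of them fixes all common fixed points of
$\E$. Write $S\preceq S'$ if $\rho(Sx,Sy)\le\rho(S'x,S'y)$ for all $x,y\in K$.
The sets $\{S\in\cS_0:S\preceq S'\}$ are compact, since $\rho$ is weakly lower
semicontinuous. So by Zorn's lemma there is $R\in\cS_0$ such that $S\preceq R$
implies $R\preceq S$ for $S\in\cS_0$.

For $x\in K$, the set $\{SRx:S\in\cS_0\}$ is weakly compact, convex and
$\E$-invariant. It therefore contains a common fixed point $y=SRx$. Since
$SR\preceq R$, we have $R\preceq SR$, and
$\rho(Rx,y)=\rho(Rx,Ry)\le\rho(SRx,SRy)=0$.
\end{proof}

\begin{theorem}\label{T:comm}
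Let $D$ be a bounded convex domain in a Banach space $X$, and let $\E$ be a
commuting family of self-maps of $D$. Suppose that either
\begin{itemize}
\item[{\rm(H)}] $X$ is complex and the maps are holomorphic, or
\item[{\rm(N)}] the maps are nonexpansive for an admissible metric, and $X$
has an equivalent norm satisfying \eqref{E:smooth} with $p>1$.
\end{itemize}
Then $\E$ has a common fixed point in every invariant $w$-set $K$.
\end{theorem}

\begin{proof}
Restricting the maps to $K$, we regard $\E$ as a subset of $\cS$. We first
show by induction that its finite subfamilies are good. Let $\alpha\subset\E$
be good, let $R_\alpha$ be the retraction from Lemma \ref{L:retract}, and let
$T\in\E$. A closed convex set $C\subset K$ invariant under $\alpha\cup\{T\}$
is invariant under $TR_\alpha$. By Lemma \ref{L:one}, $x=TR_\alpha x$ for some
$x\in C$. By commutativity, $T$ preserves the set of common fixed points of
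$\alpha$, so $x$ lies in this set. Then $R_\alpha x=x$ and $Tx=x$. Thus
$\alpha\cup\{T\}$ is good.

Now direct the finite subfamilies by inclusion. We have
$R_\alpha R_\beta=R_\beta$ for $\beta\supset\alpha$, so the net $(R_\alpha)$
is absorbing. By Proposition \ref{P:absorb} it has a common fixed point, and
this point is fixed by all maps in $\E$.
\end{proof}

In view of Lemma \ref{L:inv}, we obtain

\begin{corollary}\label{C:comm}
A commuting family of holomorphic self-maps of a bounded convex domain in a
complex reflexive space has a common fixed point if and only if it has an
invariant set separated from the boundary. In a real or complex superreflexive
space, the same is true for commuting maps that are nonexpansive for an
admissible metric.
\end{corollary}

\begin{remark}
We do not know whether the second assertion holds in all reflexive spaces. The
proof in case (N) uses only \eqref{E:bilip} and Lemma \ref{L:metric}(i),(ii)
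on $K$, so it also applies when $\rho$ is given by an equivalent norm. Since
$c_0$ satisfies \eqref{E:smooth} with $p=2$, this gives another proof of the
main theorem of \cite{Bar}, as well as of the superreflexive case of
\cite{OAI}. For norm-nonexpansive maps some restriction on $X$ is necessary,
by Alspach's example \cite{Als}. Case (H) shows that this example has no
holomorphic analogue.
\end{remark}

\section{Operator-theoretic applications and the role of reflexivity}
\label{S:appl}

Let us first check that Theorems 3.10 and 4.3 of \cite{OST2} are special cases
of Corollaries \ref{C:group} and \ref{C:comm}. If $E,H$ are Hilbert spaces and
$\dim E<\infty$, then $L(E,H)$ is isomorphic to a Hilbert space. For complex
scalars, the metric of $\B$ is admissible by Proposition \ref{P:kob}. For real
scalars, $\B$ is the set of points of the complexified ball that are fixed by
conjugation, and it carries the restricted metric. Conjugation preserves
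$\kappa$, so by (F2) the real part of a path is not longer than the path. Thus
the restricted metric is the integrated form of the restriction of $\kappa$,
and it is admissible.

The invariant maximal negative subspaces found in \cite{OST1,OST2} are graphs
of operators from $\B$. We can now replace $\B$ by any bounded convex domain,
with no quadratic form present. For Banach spaces $E,H$ and $A\in L(E,H)$, put
$S(A)=\{Ax\oplus x:x\in E\}\subset H\oplus E$.

\begin{corollary}
Let $E,H$ be complex Banach spaces such that $L(E,H)$ is reflexive (for
example, $\dim E<\infty$ and $H$ is reflexive). Let $D\subset L(E,H)$ be a
bounded convex domain. If a bounded group $\Gamma$ of invertible operators on
$H\oplus E$ permutes the subspaces $S(A)$, $A\in D$, then one of these
subspaces is $\Gamma$-invariant.
\end{corollary}

\begin{proof}
For $U=(U_{ij})\in\Gamma$, define $w_U$ by $US(A)=S(w_U(A))$. Since $US(A)$ is
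a graph over $E$, the operator $U_{21}A+U_{22}$ is bijective, and
\[
w_U(A)=(U_{11}A+U_{12})(U_{21}A+U_{22})^{-1}.
\]
So the maps $w_U$ form a group of biholomorphic automorphisms of $D$.

Fix $A\in D$. By the same formula, there is $\varepsilon>0$ such that each
operator $W$ with $\|W-1\|<\varepsilon$ maps $S(A)$ onto some $S(A')$ with
$A'\in D$. For $Z\in L(E,H)$ let $T_Z(y\oplus x)=(y+Zx)\oplus x$. As $\Gamma$
is bounded, there is $r>0$ such that $W=U^{-1}T_ZU$ satisfies
$\|W-1\|<\varepsilon$ whenever $U\in\Gamma$ and $\|Z\|<r$. Then
\[
S(w_U(A)+Z)=T_ZUS(A)=UWS(A)=S(w_U(A')),
\]
so $w_U(A)+Z\in D$. Hence the orbit of $A$ lies in $D_r$, and Corollary
\ref{C:group} applies.
\end{proof}

Without reflexivity, Corollaries \ref{C:group} and \ref{C:comm} fail even for
a cyclic group. On the open unit ball of $c_0(\mathbb Z)$, consider the
automorphism of Kakutani type given by
\[
(gx)_n=x_{n-1}\quad(n\ne0),\qquad (gx)_0=\frac{2x_{-1}+1}{2+x_{-1}}.
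\]
The coordinates of $g^k(0)$, $k\in\mathbb Z$, lie in $\{0,\pm\frac12\}$. A
fixed point would be constant on $n<0$ and on $n\ge0$, hence zero, whereas
$g(0)\ne0$. For a single holomorphic map more can be said.

\begin{corollary}
A complex Banach space $X$ with a Schauder basis is reflexive if and only if
every holomorphic self-map of a bounded convex domain in $X$ that has an orbit
separated from the boundary has a fixed point.
\end{corollary}

\begin{proof}
One implication is contained in Corollary \ref{C:comm}. Let $X$ be
nonreflexive. By a theorem of Fonf, Lin and Wojtaszczyk \cite{FLW}, there are
a power-bounded operator $T$ on $X$ and a vector $x\notin(1-T)X$ with
$\sup_n\|\sum_{k=1}^nT^kx\|<\infty$. Renorm $X$ so that $\|T\|\le1$. The map
$f(y)=Ty+x$ has no fixed point, and the orbit $P=\{f^n(0):n\ge0\}$ is bounded.
The bounded convex domain $D=\operatorname{conv}P+\{y:\|y\|<1\}$ is
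$f$-invariant, and $P\subset D_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Als} D.\,E.~Alspach, A fixed point free nonexpansive map,
\emph{Proc. Amer. Math. Soc.} {\bf 82} (1981), 423--424.

\bibitem{Bar} C.\,S.~Barroso, Every Banach space isomorphic to $c_0$ has the
weak fixed point property, arXiv:2612.09234.

\bibitem{Bor} S.~Borzdy\'nski, Lau's fixed point problem for elementary
amenable groups and finite left amenable semigroups, arXiv:2611.19666.

\bibitem{Br1} R.\,E.~Bruck, Properties of fixed-point sets of nonexpansive
mappings in Banach spaces, \emph{Trans. Amer. Math. Soc.} {\bf 179} (1973),
251--262.

\bibitem{Br2} R.\,E.~Bruck, A common fixed point theorem for a commuting
family of nonexpansive mappings, \emph{Pacific J. Math.} {\bf 53} (1974),
59--71.

\bibitem{Bud1} M.~Budzy\'nska, An example in holomorphic fixed point theory,
\emph{Proc. Amer. Math. Soc.} {\bf 131} (2003), 2771--2777.

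\bibitem{Bud2} M.~Budzy\'nska, Local uniform linear convexity with respect to
the Kobayashi distance, \emph{Abstr. Appl. Anal.} {\bf 2003}, no.~6, 367--373.

\bibitem{DTV} S.~Dineen, R.\,M.~Timoney, J.-P.~Vigu\'e, Pseudodistances
invariantes sur les domaines d'un espace localement convexe, \emph{Ann. Scuola
Norm. Sup. Pisa} {\bf 12} (1985), 515--529.

\bibitem{Duc} B.~Duchesne, Infinite-dimensional nonpositively curved symmetric
spaces of finite rank, \emph{Int. Math. Res. Not.} {\bf 2013}, 1578--1627.

\bibitem{FLW} V.\,P.~Fonf, M.~Lin, P.~Wojtaszczyk, Poisson's equation and
characterizations of reflexivity of Banach spaces, \emph{Colloq. Math.}
{\bf 124} (2011), 225--235.

\bibitem{FV} T.~Franzoni, E.~Vesentini, \emph{Holomorphic maps and invariant
distances}, North-Holland, 1980.

\bibitem{GR} K.~Goebel, S.~Reich, \emph{Uniform convexity, hyperbolic
geometry, and nonexpansive mappings}, Marcel Dekker, 1984.

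\bibitem{GK} K.~Grove, H.~Karcher, How to conjugate $C^1$-close group actions,
\emph{Math. Z.} {\bf 132} (1973), 11--20.

\bibitem{KR} N.\,J.~Kalton, N.\,L.~Randrianarivony, The coarse Lipschitz
geometry of $\ell_p\oplus\ell_q$, \emph{Math. Ann.} {\bf 341} (2008),
223--237.

\bibitem{Kha} M.\,A.~Khamsi, One-local retract and common fixed point for
commuting mappings in metric spaces, \emph{Nonlinear Anal.} {\bf 27} (1996),
1307--1313.

\bibitem{Kir} W.\,A.~Kirk, A fixed point theorem for mappings which do not
increase distances, \emph{Amer. Math. Monthly} {\bf 72} (1965), 1004--1006.

\bibitem{KRS} T.~Kuczumow, S.~Reich, D.~Shoikhet, Fixed points of holomorphic
mappings: a metric approach, in: \emph{Handbook of metric fixed point theory},
Kluwer, 2001, 437--515.

\bibitem{NA} I.~Namioka, E.~Asplund, A geometric proof of Ryll-Nardzewski's
fixed point theorem, \emph{Bull. Amer. Math. Soc.} {\bf 73} (1967), 443--445.

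\bibitem{OAI} OpenAI, Fixed points of nonexpansive maps in reflexive Banach
spaces, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{OST1} M.\,I.~Ostrovskii, V.\,S.~Shulman, L.~Turowska, Unitarizable
representations and fixed points of groups of biholomorphic transformations of
operator balls, arXiv:0811.1759.

\bibitem{OST2} M.\,I.~Ostrovskii, V.\,S.~Shulman, L.~Turowska, Fixed points of
holomorphic transformations of operator balls, arXiv:0902.1784.

\bibitem{Pis} G.~Pisier, Martingales with values in uniformly convex spaces,
\emph{Israel J. Math.} {\bf 20} (1975), 326--350.

\bibitem{Vai} J.~V\"ais\"al\"a, A proof of the Mazur--Ulam theorem,
\emph{Amer. Math. Monthly} {\bf 110} (2003), 633--635.

\bibitem{Wis} A.~Wi\'snicki, Around the nonlinear Ryll-Nardzewski theorem,
arXiv:1903.12123.

\end{thebibliography}

\end{document}
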